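\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\oma}{\omega^\alpha}
\newcommand{\bdry}{\partial\Omega}
\newcommand{\ninf}[1]{\|#1\|_{L^\infty}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniform time of existence: a short proof]{A short proof of the uniform time of existence for the alpha Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes proved that strong solutions of the $\al$-Euler equations in a bounded three-dimensional domain, with frictionless Navier boundary conditions, exist on a time interval independent of $\al$. We give a short proof of this theorem, under slightly weaker hypotheses. It rests on a first order system whose conormal estimates produce no boundary terms, an interior gradient estimate, and a linear iteration.
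\end{abstract}

\maketitle

\section{Introduction}

For $\al>0$, the $\al$-Euler equations for a velocity $u$ and a pressure $p$ read
\begin{equation}\label{maineq}
\partial_t v+u\cdot\nabla v+\sum_j v_j\nabla u_j=-\nabla p,\qquad v=u-\al\Delta u,\qquad \dive u=0.
\end{equation}
They describe an inviscid fluid of second grade \cite{DF}, and they also arise as an averaged model of ideal flow \cite{MRS}. At $\al=0$ they reduce to the incompressible Euler equations. To justify this limit, one must first know that the lifespan of solutions does not shrink to zero with $\al$. In the whole space this was shown by Linshiz and Titi \cite{LT}.

We work in a smooth bounded open set $\Om\subset\R^3$ with exterior normal $n$, and impose the frictionless Navier conditions
\begin{equation}\label{navier}
u\cdot n=0,\qquad n\times D(u)n=0\qquad\text{on }\bdry,
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$. Busuioc and Ratiu \cite{BR} constructed local $H^3$ solutions for each fixed $\al$. Convergence to the Euler equations was obtained in \cite{BILN12}, conditionally on a common time of existence. That condition was then verified by Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{BILN}.

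Euler flows do not preserve \eqref{navier}, so uniform bounds in $H^3$ are not to be expected. The proof in \cite{BILN} uses conormal spaces instead, following the work of Masmoudi and Rousset \cite{MR} on the Navier--Stokes equations. For the Navier--Stokes and Euler equations in flat geometry, Ayd{\i}n and Kukavica \cite{AK1,AK2} have since lowered the conormal regularity required. For \eqref{maineq}--\eqref{navier} we know of no proof other than that of \cite{BILN}, and our purpose is to give a simpler one.

The spaces $H^k_{co}$ and $W^{k,\infty}_{co}$ consist of the functions having $k$ derivatives along fields tangent to $\bdry$ in $L^2$ and in $L^\infty$, respectively. A function $f$ is in $X^k$ if $f\in H^k_{co}$ and $\nabla f\in H^{k-1}_{co}$. Section~\ref{sec:conormal} gives the details. We write $d$ for a smooth version of the distance to $\bdry$, and we set
\[
\om=\curl u,\qquad \oma=\curl v=\om-\al\Delta\om .
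\]

\begin{theorem}[uniform time of existence]\label{main}
Let $m\geq4$. There are positive constants $\al_0$, $c$, $C$, depending only on $\Om$ and $m$, with the following property. Let $0<\al<\al_0$ and $R>0$. Let $u_0\in H^2$ be divergence free and satisfy \eqref{navier}, and assume that
\begin{equation}\label{data}
\|u_0\|_{L^2}+\|\oma_0\|_{H^{m-1}_{co}}+\ninf{\oma_0}+\ninf{d\,\nabla\oma_0}\leq R.
\end{equation}
Then, with $T=c/R$, problem \eqref{maineq}--\eqref{navier} has a solution
\[
u\in L^\infty(0,T;H^3)\cap W^{1,\infty}(0,T;H^2),\qquad u(0)=u_0,
\]
and this solution satisfies
\[
\sup_{0\leq t\leq T}\bigl(\|u(t)\|_{X^m}+\|u(t)\|_{W^{1,\infty}}\bigr)\leq CR.
\]
\end{theorem}

This contains \cite[Theorem 1]{BILN}, where $m\geq5$ and $\oma_0\in H^{m-1}_{co}\cap W^{1,\infty}_{co}$. Indeed, the components of $d\,\nabla$ are tangent fields, so the last two terms of \eqref{data} are controlled by $\|\oma_0\|_{W^{1,\infty}_{co}}$. As in the proof given there, $u_0$ is taken in $H^2$ so that \eqref{navier} has a meaning, and its $H^2$ norm does not enter $T$ or the bound. When the same $u_0$ is used for all $\al$, one value of $R$ serves for all $\al<\al_0$, because $\oma_0$ is affine in $\al$.

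We keep the general plan of \cite{BILN}, which is to propagate a conormal norm of $\oma$ and to recover $u$ by elliptic estimates uniform in $\al$. The three long steps of that paper are replaced as follows.

\begin{enumerate}
\item The $H^k_{co}$ estimate for $\om$ is obtained in \cite{BILN} by expanding $\|\om-\al\Delta\om\|_{H^k_{co}}^2$ and bounding a series of boundary integrals. We write the equation as a first order system of Maxwell type. Lie derivatives along tangent fields preserve this system and its boundary condition, so the estimate follows from one $L^2$ identity (Lemma~\ref{maxwell}).

\item The $W^{1,\infty}_{co}$ estimate for $\om$ in \cite{BILN} needs gradient bounds up to the boundary, commutators with $\Delta$, and higher norms weighted by powers of $\al$. We observe that among the first derivatives of $\oma$, only $d\,\nabla\oma$ has to be bounded. The matching bound for $d\,\nabla\om$ is an \emph{interior} estimate, given by a harmonic barrier (Lemma~\ref{interior}).

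\item The solution is built in \cite{BILN} by splitting the data with the Leray projector and vector potentials, and then invoking the local theory and a continuation criterion. We iterate the linear transport equation for $v$. In this scheme $v$ need not be divergence free or satisfy any boundary condition, so the data can be regularized by pulling them back from the interior (Lemma~\ref{approx}). No previous existence theorem for \eqref{maineq} is used.
\end{enumerate}

The individual devices are classical. Commuting with Lie derivatives is standard for the Maxwell equations, and was used for ideal fluids by Lindblad \cite{Li}. Correcting the vorticity by a term of order zero to get a homogeneous boundary condition is done in \cite{MR}. The barrier argument is the reflection method of \cite[Section 3.4]{GT}. Transporting $v$ as a one-form and then projecting is Weber's formulation, used for the Euler equations by Constantin \cite{Co}. Lemmas~\ref{ident}, \ref{calculus} and \ref{divcurl}, and the use of the maximum principle for $\om$, have counterparts in \cite{BR,MR,BILN}. No result of \cite{BILN} is assumed.

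Section~\ref{sec:prelim} collects notation and some identities, and Section~\ref{sec:conormal} sets up the conormal spaces. The elliptic estimate is proved in Section~\ref{sec:elliptic} and the transport estimate in Section~\ref{sec:apriori}. The solution is constructed in Section~\ref{sec:end}, and Section~\ref{sec:remarks} contains two remarks.

\section{Notation and preliminary results}\label{sec:prelim}

``Smooth'' means $C^\infty$ up to the boundary. A vector field is called \emph{tangent} or \emph{normal} if it is so on $\bdry$. Constants depend only on $\Om$, on $m$ and on the order of differentiation, and not on $\al$ unless we say so.

Fix a small $\delta>0$ and a smooth function $d$, positive in $\Om$, which equals $\dist(\cdot,\bdry)$ where this distance is less than $2\delta$. We extend the normal by $n=-\nabla d$. We put $\partial_n=n\cdot\nabla$ and denote by $H$ the symmetric matrix $\nabla n$.

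Let $\PP$ be the Leray projector, that is, the orthogonal projection of $L^2$ onto the divergence free tangent fields. Its kernel consists of the gradients, and it is bounded on every $H^k$.

We use two standard elliptic results. The first is the inequality
\begin{equation}\label{friedrichs}
\|w\|_{H^1}\leq C\bigl(\|w\|_{L^2}+\|\curl w\|_{L^2}+\|\dive w\|_{L^2}\bigr)
\end{equation}
for smooth tangent fields $w$, see \cite[Proposition 1.4]{FT}.

The second is Stokes regularity for \emph{fixed} $\al>0$, see \cite[Theorem 3]{BR}. For each $v\in L^2$ there is a unique divergence free field $u=Sv\in H^2$ which satisfies \eqref{navier} and
\[
u-\al\Delta u+\nabla\pi=v\quad\text{for some }\pi\in H^1 .
\]
The operator $S$ is bounded from $H^k$ to $H^{k+2}$ for all $k\geq0$, with a norm depending on $\al$. Multiplying the equation by $u$ gives $\|u\|_{L^2}^2+2\al\|D(u)\|_{L^2}^2=\int_\Om v\cdot u$. Hence
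\begin{equation}\label{S}
\|Sv\|_{L^2}\leq\|v\|_{L^2},\qquad S=S\PP,\qquad (1-\al\Delta)\curl Sv=\curl v .
\end{equation}

\begin{lemma}\label{ident}
If $u$ is smooth and divergence free, then
\begin{equation}\label{normalder}
\nabla(u\cdot n)=(n\times\nabla)\times u+Hu,\qquad \partial_nu=\om\times n+(n\times\nabla)\times u .
\end{equation}
If $u$ also satisfies \eqref{navier}, then, with $Au=2\,n\times Hu$,
\begin{equation}\label{bc}
\om=Au+\bigl((n\times\nabla)\cdot u\bigr)\,n\qquad\text{on }\bdry .
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\sum_jn_j\nabla u_j$. Then $\nabla(u\cdot n)=G+Hu$ and $\partial_nu=\om\times n+G$. Also $(n\times\nabla)\times u=G-n\dive u=G$, which gives \eqref{normalder}. Next,
\[
2D(u)n=\partial_nu+G=\om\times n+2\nabla(u\cdot n)-2Hu .
\]
Under \eqref{navier}, both $D(u)n$ and $\nabla(u\cdot n)$ are normal. So the tangential part $n\times(\om\times n)$ of $\om$ equals $Au$ on $\bdry$. The normal component is $\om\cdot n=(n\times\nabla)\cdot u$.
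\end{proof}

The Lie derivative along $Y$ of a field $w$, regarded as a one-form, is
\begin{equation}\label{lie}
L_Yw=Y\cdot\nabla w+\sum_jw_j\nabla Y_j=\curl w\times Y+\nabla(Y\cdot w).
\end{equation}
The first equation of \eqref{maineq} is thus $\partial_tv+L_uv=-\nabla p$.

\begin{lemma}\label{lielemma}
Let $Y$ and $w$ be smooth, and let $q=\curl w$. Then
\begin{equation}\label{curllie}
\curl L_Yw=Y\cdot\nabla q-q\cdot\nabla Y+(\dive Y)\,q .
\end{equation}
If $Y$ is tangent and $w$ is normal, then $L_Yw$ is normal.
\end{lemma}

\begin{proof}
Formula \eqref{curllie} is the expansion of $\curl(q\times Y)$. If $w$ is normal, then $q$ is tangent by Stokes' theorem, so $q\times Y$ is normal. Moreover $Y\cdot w$ vanishes on $\bdry$, so its gradient is normal too.
\end{proof}

\section{Conormal spaces}\label{sec:conormal}

We identify vector fields with derivations and use the six tangent fields
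\[
(Z_1,Z_2,Z_3)=n\times\nabla,\qquad (Z_4,Z_5,Z_6)=d\,\nabla .
\]
The function $\sigma=|n|^2+d$ is positive on $\overline\Om$. For any vector $\xi$, Lagrange's identity gives
\begin{equation}\label{lagrange}
\sigma\,\xi\cdot\nabla=(n\times\xi)\cdot(n\times\nabla)+\xi\cdot(d\,\nabla)+(\xi\cdot n)\,\partial_n .
\end{equation}
In $\Om$ we therefore have $\xi\cdot\nabla=\sum_{i=1}^6c_iZ_i$, where
\begin{equation}\label{decomp}
(c_1,c_2,c_3)=\frac{n\times\xi}{\sigma},\qquad (c_4,c_5,c_6)=\frac1\sigma\Bigl(\xi+\frac{\xi\cdot n}{d}\,n\Bigr).
\end{equation}
If $\xi$ is a smooth tangent field, the $c_i$ are smooth. So the $Z_i$ generate all smooth tangent fields, and in particular their own commutators. The functions $\lambda_i=Z_id/d$ are smooth as well.

For a word $I=(i_1,\dots,i_l)$ put $|I|=l$ and $Z^I=Z_{i_1}\cdots Z_{i_l}$. For $p\in\{2,\infty\}$ define
\begin{gather*}
\|f\|_{k,p}=\sum_{|I|\leq k}\|Z^If\|_{L^p},\qquad \|f\|_k=\|f\|_{k,2},\\
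\|f\|_{X^k}=\|f\|_k+\|\nabla f\|_{k-1}.
\end{gather*}
The norms of $H^k_{co}$ and $W^{k,\infty}_{co}$ are $\|\cdot\|_k$ and $\|\cdot\|_{k,\infty}$, and $\|\cdot\|_0$ is the $L^2$ norm. Any other finite generating family, such as the one in \cite{BILN}, gives equivalent norms. Since $[\partial_j,Z_i]$ is a smooth vector field, we have the equivalence
\begin{equation}\label{equiv}
\|f\|_{X^{k+1}}\simeq\|f\|_{X^k}+\sum_i\|Z_if\|_{X^k},\qquad k\geq1.
\end{equation}

We quote the conormal Gagliardo--Nirenberg inequality, see \cite{Gu} and \cite[Lemma 8]{MR}: for smooth $f,g$ and $|I|+|J|\leq k$,
\begin{equation}\label{gn}
\|Z^If\,Z^Jg\|_0\leq C\bigl(\ninf f\|g\|_k+\|f\|_k\ninf g\bigr).
\end{equation}

\begin{lemma}\label{calculus}
Let $f$ be smooth and $k\geq0$.
\begin{enumerate}
\item[(a)] $\|f\|_{k,\infty}\leq C\|f\|_{X^{k+2}}$.
\item[(b)] If $f=0$ on $\bdry$, then $\|f/d\|_{k,p}\leq C\|\nabla f\|_{k,p}$ for $p\in\{2,\infty\}$.
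\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{equiv} we may take $k=0$. At distance at least $\delta$ from $\bdry$, use $H^2\subset L^\infty$. For $0\leq s\leq\delta$, the fields $Z_1,Z_2,Z_3$ span the tangent planes of the surface $\Sigma_s$ at distance $s$ from $\bdry$. The Sobolev embedding on $\Sigma_s$ and the trace map $H^1(\Om)\to L^4(\Sigma_s)$ give, uniformly in $s$,
\[
\sup_{\Sigma_s}|f|\leq C\|f\|_{W^{1,4}(\Sigma_s)}\leq C\Bigl(\|f\|_{H^1}+\sum_i\|Z_if\|_{H^1}\Bigr)\leq C\|f\|_{X^2}.
\]

(b) For $k=0$ this is Hardy's inequality if $p=2$, and the mean value theorem if $p=\infty$. For $k\geq1$, write $Z_i(f/d)=(Z_if-\lambda_if)/d$. The numerator vanishes on $\bdry$, so by induction
\[
\|Z_i(f/d)\|_{k-1,p}\leq C\bigl(\|\nabla f\|_{k,p}+\|f\|_{k-1,p}\bigr).
\]
Finally, $\|f\|_{k-1,p}\leq C\|f/d\|_{k-1,p}\leq C\|\nabla f\|_{k-1,p}$.
\end{proof}

From now on $m\geq4$ is fixed. We measure velocities and vorticities by
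\begin{align*}
\|u\|_V&=\|u\|_{X^m}+\|u\|_{W^{1,\infty}}+\ninf{d\,\nabla^2u},\\
\|q\|_Q&=\|q\|_{m-1}+\ninf q+\ninf{d\,\nabla q}.
\end{align*}
Hypothesis \eqref{data} reads $\|u_0\|_0+\|\oma_0\|_Q\leq R$.

\section{Elliptic estimates}\label{sec:elliptic}

We need three lemmas. The first recovers a tangent field from its curl and divergence.

\begin{lemma}\label{divcurl}
If $w$ is smooth and tangent, then for all $k\geq0$
\[
\|w\|_{X^{k+1}}\leq C\bigl(\|w\|_0+\|\curl w\|_k+\|\dive w\|_k\bigr).
\]
\end{lemma}

\begin{proof}
The case $k=0$ is \eqref{friedrichs}. Let $k\geq1$. The bracket $[Z_i,w]=Z_iw-w\cdot\nabla Z_i$ of two tangent fields is tangent. Its curl and divergence differ from $Z_i\curl w$ and $Z_i\dive w$ by combinations of $w$ and $\nabla w$ with smooth coefficients. Applying the case $k-1$ to the bracket gives
\[
\|Z_iw\|_{X^k}\leq C\bigl(\|w\|_{X^k}+\|\curl w\|_k+\|\dive w\|_k\bigr).
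\]
We conclude by \eqref{equiv} and the case $k-1$ applied to $w$.
\end{proof}

The second deals with the operator $1-\al\Delta$ in $H^k_{co}$.

\begin{lemma}\label{maxwell}
Let $\ep>0$ and let $w,h,f,g$ be smooth vector fields such that
\begin{equation}\label{system}
w+\ep\curl h=f,\qquad h-\ep\curl w=g,\qquad w\text{ is normal}.
\end{equation}
Then $\|w\|_k+\|h\|_k\leq C(\|f\|_k+\|g\|_k)$ for all $k\geq0$, with $C$ independent of $\ep$.
\end{lemma}

\begin{proof}
As $w$ is normal, $\int_\Om w\cdot\curl h=\int_\Om h\cdot\curl w$. Hence
\[
\|w\|_0^2+\|h\|_0^2=\int_\Om (f\cdot w+g\cdot h),
\]
which settles $k=0$.

Assume the estimate of order $k$ and let $L=L_{Z_i}$. By \eqref{curllie}, there is a smooth matrix $M$ such that $\curl\circ L=(L+M)\circ\curl$. Apply $L+M$ to both equations of \eqref{system}:
\begin{align*}
Lw+\ep\curl Lh&=Lf+M(f-w),\\
Lh-\ep\curl Lw&=Lg+M(g-h).
\end{align*}
By Lemma~\ref{lielemma}, $Lw$ is normal. So the estimate of order $k$ applies both to $(Lw,Lh)$ and to $(w,h)$, and it yields
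\[
\|Lw\|_k+\|Lh\|_k\leq C\bigl(\|f\|_{k+1}+\|g\|_{k+1}\bigr).
\]
Since $L-Z_i$ has order zero, summing over $i$ gives the estimate of order $k+1$.
\end{proof}

The third is an interior gradient bound whose constants do not involve $\al$.

\begin{lemma}\label{interior}
Let $f$ be a smooth scalar function on a closed ball $B\subset\R^3$ with centre $x$ and radius $r$, and let $g=f-\al\Delta f$. Then
\[
|\nabla f(x)|\leq \sup_B|\nabla g|+\frac3r\sup_B|f| .
\]
\end{lemma}

\begin{proof}
Call the two suprema $K$ and $M$. After a rigid motion, it suffices to bound $\partial_1f$ at $x=0$. Write $y=(y_1,y')$, and on the half ball $B^+=B\cap\{y_1\geq0\}$ consider
\begin{align*}
F(y)&=\tfrac12\bigl(f(y_1,y')-f(-y_1,y')\bigr),\\
\psi(y)&=Ky_1+Mr^{-2}\bigl(|y'|^2+3ry_1-2y_1^2\bigr).
\end{align*}
The function $\psi$ is harmonic, and $\psi\geq Ky_1+M|y|^2/r^2$ on $B^+$. On the other hand, $|F-\al\Delta F|\leq Ky_1$ and $|F|\leq M$ on $B^+$, and $F=0$ where $y_1=0$. Thus $(1-\al\Delta)(\psi\pm F)\geq0$ in $B^+$ and $\psi\pm F\geq0$ on its boundary. By the maximum principle, $|F|\leq\psi$. Take $y'=0$, divide by $y_1$ and let $y_1\to0$.
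\end{proof}

We can now bound the velocity in terms of $\oma$.

\begin{proposition}\label{elliptic}
There is $\al_0=\al_0(\Om,m)>0$ such that, for $0<\al<\al_0$, every smooth divergence free field $u$ satisfying \eqref{navier} obeys
\[
\|u\|_V\leq C\bigl(\|u\|_0+\|\oma\|_Q\bigr).
\]
\end{proposition}

\begin{proof}
Let $N=\|u\|_0+\|\oma\|_Q$ and $\ep=\sqrt\al$. We have $\oma=\om+\ep^2\curl\curl\om$, and $\om-Au$ is normal by \eqref{bc}. So \eqref{system} holds with
\[
w=\om-Au,\qquad h=\ep\curl\om,\qquad f=\oma-Au,\qquad g=\ep\curl(Au).
\]
Lemmas~\ref{divcurl} and \ref{maxwell} give, for $0\leq k\leq m-1$,
\[
\|u\|_{X^{k+1}}\leq C\bigl(\|u\|_0+\|\om\|_k\bigr)\leq C\bigl(\|\oma\|_k+\|u\|_k+\ep\|u\|_{X^{k+1}}\bigr).
\]
We choose $\al_0$ so that the last term can be absorbed for all these $k$. Induction on $k$ then gives $\|u\|_{X^m}\leq CN$. As $m\geq4$, Lemma~\ref{calculus}(a) also gives $\|u\|_{2,\infty}\leq CN$.

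Each component of $\om$ solves $\om-\al\Delta\om=\oma$. By the maximum principle and \eqref{bc},
\[
\ninf\om\leq C\bigl(\ninf\oma+\|u\|_{1,\infty}\bigr)\leq CN .
\]
Next we apply Lemma~\ref{interior} on the ball with centre $x\in\Om$ and radius $\frac12\dist(x,\bdry)$. On this ball $d$ is comparable to the radius, so
\[
\ninf{d\,\nabla\om}\leq C\bigl(\ninf{d\,\nabla\oma}+\ninf\om\bigr)\leq CN .
\]

Finally, \eqref{lagrange} and \eqref{normalder} express $\nabla u$ as a combination, with smooth coefficients, of the components of $\om$ and of the $Z_iu$. Applying $d\,\nabla=(Z_4,Z_5,Z_6)$ to this expression, we obtain
\[
\ninf{\nabla u}+\ninf{d\,\nabla^2u}\leq C\bigl(\ninf\om+\ninf{d\,\nabla\om}+\|u\|_{2,\infty}\bigr)\leq CN.\qedhere
\]
\end{proof}

\section{A priori estimates}\label{sec:apriori}

The estimate of this section is linear and does not involve $\al$. In the commutator we treat the fields $n\times\nabla$ and $d\,\nabla$ separately. Only the second group calls for a bounded derivative of $q$, and that derivative is $d\,\nabla q$. A similar separation of directions is used in \cite{MR,AK2}.

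\begin{proposition}\label{transport}
Let $u$ and $q$ be smooth on $[0,T]\times\overline\Om$, with $u$ divergence free and tangent. Assume that $\partial_tq+u\cdot\nabla q=q\cdot\nabla u$. Then
\[
\|q(t)\|_Q\leq\|q(0)\|_Q+C\int_0^t\|u\|_V\|q\|_Q\,ds .
\]
\end{proposition}

\begin{proof}
Let $D_t=\partial_t+u\cdot\nabla$. The flow of $u$ preserves $\Om$ and Lebesgue measure, so
\[
\|f(t)\|_{L^p}\leq\|f(0)\|_{L^p}+\int_0^t\|D_tf\|_{L^p}\,ds
\]
for smooth $f$ and $p\in\{2,\infty\}$. Put $k=m-1$. It suffices to bound
\[
\ninf{D_tq},\qquad \ninf{D_t(d\,\nabla q)},\qquad \|D_tZ^Iq\|_0\quad(|I|\leq k)
\]
by $C\|u\|_V\|q\|_Q$.

The first bound is clear. The second follows from
\[
D_t(d\,\partial_lq)=-\frac{u\cdot n}{d}\,d\,\partial_lq-\partial_lu\cdot(d\,\nabla q)+(d\,\partial_lq)\cdot\nabla u+q\cdot(d\,\nabla\partial_lu),
\]
because $|u\cdot n|\leq Cd\,\|u\|_{W^{1,\infty}}$.

For the third, write
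\[
D_tZ^Iq=Z^I(q\cdot\nabla u)-[Z^I,u\cdot\nabla]q .
\]
By \eqref{gn}, the first term on the right is bounded in $L^2$ by $C(\ninf q\|\nabla u\|_k+\|q\|_k\ninf{\nabla u})$, as required.

For the commutator, use \eqref{decomp} to write $u\cdot\nabla=\sum_ic_iZ_i$. Lemma~\ref{calculus}(b) and the first identity in \eqref{normalder} give $\|(u\cdot n)/d\|_{l,p}\leq C\|u\|_{l+1,p}$. Together with Lemma~\ref{calculus}(a), this shows that
\begin{equation}\label{coeff}
\sum_{i=1}^6\bigl(\|c_i\|_{1,\infty}+\|c_i\|_k\bigr)+\sum_{i=1}^3\|c_i\|_{k+1}\leq C\|u\|_{X^m}.
\end{equation}
By Leibniz' rule, $[Z^I,c_iZ_i]q$ is the sum of $c_i[Z^I,Z_i]q$ and of terms
\[
Z^J(Z_lc_i)\;Z^K(Z_iq),\qquad |J|+|K|\leq k-1 .
\]
The $L^2$ norm of $c_i[Z^I,Z_i]q$ is at most $C\ninf{c_i}\|q\|_k$. For the other terms we distinguish two cases.
\begin{itemize}
\item If $i\leq3$, we apply \eqref{gn} at order $k$ to the pair $(Z_lc_i,\,q)$. This gives the bound $C(\|c_i\|_{1,\infty}\|q\|_k+\|c_i\|_{k+1}\ninf q)$.
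\item If $i\geq4$, we apply \eqref{gn} at order $k-1$ to the pair $(Z_lc_i,\,Z_iq)$. This gives the bound $C(\|c_i\|_{1,\infty}\|q\|_k+\|c_i\|_k\ninf{d\,\nabla q})$.
\end{itemize}
By \eqref{coeff}, all these quantities are at most $C\|u\|_V\|q\|_Q$.
\end{proof}

\section{Approximation and end of the proof}\label{sec:end}

We first regularize the initial value of $v$. The approximations are not required to be divergence free.

\begin{lemma}\label{approx}
Let $v\in L^2$ be divergence free, with $\|\curl v\|_Q<\infty$. For each $\eta>0$ there is a smooth field $\tilde v$ such that
\[
\|\tilde v-v\|_0\leq\eta,\qquad \|\curl\tilde v\|_Q\leq C\|\curl v\|_Q+\eta .
\]
\end{lemma}

\begin{proof}
Let $q=\curl v$. Since $\Delta v=-\curl q$ and $q\in H^{m-1}_{loc}(\Om)$, we have $v\in H^m_{loc}(\Om)$.

For small $s>0$, the map $\Phi(x)=x-s\,n(x)$ is a diffeomorphism of $\overline\Om$ onto a compact subset of $\Om$. It tends to the identity in $C^\infty$ as $s\to0$. The function $d_s=d\circ\Phi$ equals $d+s$ within distance $\delta$ of $\bdry$, and is bounded below uniformly in $s$ elsewhere. The pull-back
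\[
v^s=(D\Phi)^{t}\,(v\circ\Phi)
\]
belongs to $H^m(\Om)$ and tends to $v$ in $L^2$. Since pull-back commutes with the exterior derivative,
\[
\curl v^s=(\det D\Phi)\,(D\Phi)^{-1}(q\circ\Phi).
\]

We claim that $\|q\circ\Phi\|_Q\leq C\|q\|_Q$ uniformly in $s$. The two $L^\infty$ terms are handled by the inequality $d\leq Cd_s$. For the remaining term, apply \eqref{decomp} at the point $\Phi(x)$ to the vector $\xi=Z_i\Phi(x)$, for which $\xi\cdot n=-Z_id_s(x)$. This gives
\begin{equation}\label{chain}
Z_i(f\circ\Phi)=\sum_j\Bigl(a_{ij}+b_j\frac{Z_id_s}{d_s}\Bigr)(Z_jf)\circ\Phi ,
\end{equation}
where $a_{ij}$ and $b_j$ are bounded in $C^\infty$ uniformly in $s$. Near the boundary,
\[
\frac{Z_id_s}{d_s}=\lambda_i\theta,\qquad\text{where}\quad \theta=\frac d{d+s}\in[0,1]\quad\text{and}\quad Z_l\theta=\lambda_l\theta(1-\theta).
\]
So all conormal derivatives of the coefficients in \eqref{chain} are bounded uniformly in $s$. Iterating \eqref{chain} and changing variables gives $\|q\circ\Phi\|_{m-1}\leq C\|q\|_{m-1}$, which proves the claim.

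It follows that $\|\curl v^s\|_Q\leq C\|q\|_Q$. Fix $s$ with $\|v^s-v\|_0\leq\eta/2$, and take a smooth $\tilde v$ sufficiently close to $v^s$ in $H^m(\Om)$. It has the required properties, because $H^{m-1}\subset W^{1,\infty}$ and hence $\|\curl f\|_Q\leq C\|f\|_{H^m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\al_0$ be given by Proposition~\ref{elliptic} and let $v_0=u_0-\al\Delta u_0$. Then $Sv_0=u_0$ and $\curl v_0=\oma_0$. By Lemma~\ref{approx}, there are smooth fields $v_0^j$, $j\geq1$, with
\[
\|v_0^j-v_0\|_0\leq2^{-j}R,\qquad \|\curl v_0^j\|_Q\leq CR .
\]

\smallskip
\noindent\emph{The iteration.} Start from $u^0=v^0=0$, and for $j\geq1$ define
\[
\partial_tv^j+L_{u^{j-1}}v^j=0,\qquad v^j(0)=v_0^j,\qquad u^j=Sv^j .
\]
If $u^{j-1}$ is smooth and tangent, this linear equation is solved along the characteristics of $u^{j-1}$, which stay in $\overline\Om$. So $v^j$ is smooth on $[0,T]\times\overline\Om$ for any $T$. Then $u^j$ is also smooth and divergence free, and it satisfies \eqref{navier}.

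Let $q^j=\curl v^j$ and $w^j=\PP v^j$. By \eqref{S}, we have $u^j=Sw^j$ and $q^j=(1-\al\Delta)\curl u^j$. By \eqref{lie} and \eqref{curllie},
\begin{gather}
\partial_tw^j=-\PP(q^j\times u^{j-1}),\label{eqw}\\
\partial_tq^j+u^{j-1}\cdot\nabla q^j=q^j\cdot\nabla u^{j-1}.\label{eqq}
\end{gather}

\smallskip
\noindent\emph{Uniform bounds.} Let $N_j=\|u^j\|_0+\|q^j\|_Q$. Since $\|u^j(0)-u_0\|_0\leq R$ by \eqref{S}, we have $N_j(0)\leq C_0R$ for a constant $C_0$. Proposition~\ref{elliptic} gives $\|u^j\|_V\leq CN_j$. From \eqref{eqw} and \eqref{S} we get $\|\partial_tu^j\|_0\leq\ninf{q^j}\|u^{j-1}\|_0$. Combining this with Proposition~\ref{transport} applied to \eqref{eqq}, we find
\[
N_j(t)\leq C_0R+C_1\int_0^tN_{j-1}N_j\,ds .
\]
Let $T=c/R$ with $2C_0C_1c\leq\log2$. By Gronwall's lemma and induction on $j$, we have $N_j\leq2C_0R$ on $[0,T]$. Hence
\begin{equation}\label{uniform}
\|u^j(t)\|_V+\|q^j(t)\|_Q\leq C_2R,\qquad 0\leq t\leq T,\quad j\geq0,
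\end{equation}
with $C_2$ independent of $c$.

\smallskip
\noindent\emph{Convergence.} Let $W^j=w^{j+1}-w^j$. For $j\geq1$, equation \eqref{eqw} gives
\[
\partial_tW^j=-\PP\bigl(\curl W^j\times u^j+q^j\times SW^{j-1}\bigr).
\]
Both $W^j$ and $u^j$ are divergence free and tangent, so \eqref{lie} yields
\[
\int_\Om(\curl W^j\times u^j)\cdot W^j=\int_\Om (L_{u^j}W^j)\cdot W^j=\int_\Om(W^j\cdot\nabla u^j)\cdot W^j .
\]
Set $E_j=\sup_{[0,T]}\|W^j\|_0$. The $L^2$ estimate, with \eqref{S} and \eqref{uniform}, gives
\[
E_j\leq2^{1-j}R+C_3RT\,(E_j+E_{j-1}).
\]
We decrease $c$ so that $C_3c\leq\frac14$. Then $E_j\leq2^{2-j}R+\frac13E_{j-1}$, and so $\sum_jE_j<\infty$. Thus $w^j$ converges in $C([0,T];L^2)$ to a field $w$ with $w(0)=\PP v_0$.

\smallskip
\noindent\emph{The limit.} The fields $u^j$ converge to $u=Sw$ in $C([0,T];H^2)$. In particular $u$ is divergence free, satisfies \eqref{navier}, and has initial value $Sv_0=u_0$. By \eqref{uniform}, $q^j=\curl w^j$ converges weakly-$*$ in $L^\infty$ to $q=\curl w$. By lower semicontinuity, $\|u(t)\|_V\leq C_2R$ for every $t\in[0,T]$. This is the bound claimed in the theorem.

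Passing to the limit in \eqref{eqw} gives $\partial_tw=-\PP(q\times u)\in L^\infty(0,T;L^2)$. Applying \eqref{friedrichs} to $w^j$ gives $w\in L^\infty(0,T;H^1)$. Hence $u\in L^\infty(0,T;H^3)\cap W^{1,\infty}(0,T;H^2)$.

Finally, $v=u-\al\Delta u$ differs from $w$ by a gradient, so $\PP v=w$ and $\curl v=q$. By \eqref{lie},
\[
\PP(\partial_tv+L_uv)=\partial_tw+\PP(q\times u)=0 .
\]
So $\partial_tv+L_uv$ is a gradient, which is \eqref{maineq}.
\end{proof}

\section{Final remarks}\label{sec:remarks}

The argument includes the case $\al=0$ if one takes $S=\PP$. Then $\oma=\om$, and Proposition~\ref{elliptic} holds for all smooth divergence free tangent fields, by Lemma~\ref{divcurl}, Lemma~\ref{calculus}(a) and the last paragraph of its proof. In Section~\ref{sec:end} the spaces $H^2$ and $H^3$ become $L^2$ and $H^1$. One obtains a local solution of the Euler equations, bounded in $X^m\cap W^{1,\infty}$, for every divergence free tangent $u_0\in L^2$ with $\|\curl u_0\|_Q<\infty$. Compare \cite[Theorem 3]{BILN} and \cite{AK2}.

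The conditions \eqref{navier} enter the proof only through \eqref{bc} and the operator $S$. Consider instead the friction condition $n\times(D(u)n+\beta u)=0$ with a fixed $\beta\geq0$, a case left open in \cite{BILN}. Identity \eqref{bc} then holds with $H$ replaced by $H-\beta\,\mathrm{Id}$, and the energy identity behind \eqref{S} gains a nonnegative boundary term. With the Stokes regularity theorem for this condition in place of the one quoted in Section~\ref{sec:prelim}, the rest of the proof is unchanged.

\end{document}
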